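\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\e}{\bm{e}}
\newcommand{\dd}{\bm{d}}
\newcommand{\I}{\mathbf{I}}

\begin{document}

\title{Interconnected Contests: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contest of Dziubi\'{n}ski, Goyal and Zhou, in which two players compete on many battlefields and each has a network of effort spillovers. We give a short, self-contained proof of their main theorem: a pure strategy equilibrium exists, and winning probabilities, total efforts and payoffs are the same in all equilibria. Both parts follow from the fact that the players' total gain from deviating is antisymmetric, and concave in the deviation. The proof needs no fixed point theorem, no truncated games and no gradient estimates. We also derive their characterization of equilibrium, in terms of costs and centralities, from a single identity for the contest success function.
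\end{abstract}

\section{Introduction}

\citet*{DGZ}, henceforth DGZ, consider two players who fight Tullock contests on several battlefields. Each player has a network through which effort spent on one battlefield spills over to others. Their main theorem says that, for any two networks, a pure strategy equilibrium exists and all equilibria share the same winning probabilities, total efforts and payoffs. They then express these outcomes in terms of costs and network centralities. We give elementary proofs of all three parts of this analysis: existence, uniqueness and characterization.\footnote{Our Theorems 1--3 correspond to their Theorems 1--3. None of their results is used in the proofs.}

Two features of the model block the textbook arguments. First, payoffs jump when a battlefield receives no effective effort from either player. DGZ handle this by applying Glicksberg's fixed point theorem to a sequence of truncated games. They extract a limit of the equilibria, use a derivative estimate to keep the limit away from the jumps, and verify that it is an equilibrium. Second, payoffs need not be strictly concave, and there may be a continuum of equilibria. DGZ handle this in four lemmas, which pass through interchangeability of equilibria, a monotonicity inequality for gradients and a partition of the battlefields.

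We work with one function instead: the sum of the two players' gains when each deviates, alone, from one profile to another. This function is concave in the deviation, and it changes sign when the two profiles are exchanged.

For existence, we restrict the \emph{deviations} to be strictly positive and leave the game as it is. The gain from a positive deviation has no jumps, so the profiles at which this gain is at most zero form a compact set. Finitely many deviations define a skew-symmetric matrix, and an optimal mixture in this matrix game averages them into a profile that lies in all the corresponding sets. Compactness then yields an equilibrium. For uniqueness, we compare two equilibria with their midpoint. Antisymmetry forces equality in Jensen's inequality, and this pins down the winning probabilities. Total efforts follow because neither player wishes to rescale their efforts.

For the characterization, we observe that the map from the two effective efforts at a battlefield to the two marginal returns is its own inverse. This covers interior and corner equilibria at once, with no assumption on the networks. We also point out an inequality that appears in DGZ's proof of the general characterization and has to be added to its statement.

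The tools we use are classical. The total gain from deviating is the function of \citet{NI}. The use of compactness to pass from finitely many strategies to all of them comes from the minimax theorems of \citet{Kneser} and \citet{Fan}. Our one lemma is the symmetric case of the minimax theorem of \citet{vN}, and we prove it with the function of \citet{BvN}. It is well known that two-player contests are strategically equivalent to zero-sum games: DGZ use this for interchangeability, crediting Ewerhart, and \citet{Haimanko} uses zero-sum games to establish existence under incomplete information. The closest precedent for our uniqueness argument is \citet{HRB}, who use convexity of the maximal total gain to study zero-sum equivalent games, including rent-seeking contests.\footnote{The Nikaid\^{o}--Isoda function is applied to discontinuous games by \citet*{BTZ} and to convex-concave games by \citet{FR}. Existence in contests can also be approached through the general theorem of \citet{Reny}, which rests on a fixed point theorem. For multi-battle contests, see \citet*{XZZ}. \citet{SW} show that a strict equilibrium of a two-player contest is its only equilibrium; in the present model equilibria need not be strict.} Our contribution is to show that, once deviations are taken to be positive, these tools give the whole theorem directly, in spite of the jumps and the lack of strict concavity.

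Section~\ref{sec:model} recalls the model. Section~\ref{sec:eq} proves existence and uniqueness and then the characterization. Section~\ref{sec:conclusion} concludes. The Appendix, on which nothing else depends, extends the main theorem to any number of players.

\section{Model}
\label{sec:model}

The battlefields are $B=\{1,\ldots,m\}$, and battlefield $k$ is worth $v^k>0$. Player $i\in\{1,2\}$ has a unit cost of effort $c_i>0$ and a spillover network $\bm{\rho}_i$, which is a non-negative $m\times m$ matrix with zero diagonal. Efforts $\e_i\in\mathbb{R}^B_{\geq 0}$ generate the \emph{effective efforts}
\begin{equation*}
\bm{y}_i=(\I+\bm{\rho}_i^T)\e_i\geq \e_i .
\end{equation*}
At the profile $\e=(\e_1,\e_2)$, player $i$ wins battlefield $k$ with probability $p_i^k=p_i(y_1^k,y_2^k)$, where
\begin{equation*}
p_i(y_1,y_2)=\frac{y_i^{\gamma}}{y_1^{\gamma}+y_2^{\gamma}},\qquad \gamma\in(0,1].
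\end{equation*}
We set $p_i(0,0)=1/2$; footnote~\ref{fn:tie} shows that this choice is immaterial. Payoffs are
\begin{equation*}
\Pi_i(\e)=\sum_{k\in B}v^kp_i^k-c_i\sum_{k\in B}e_i^k ,
\end{equation*}
and \emph{equilibrium} means Nash equilibrium in pure strategies.

Clearly $p_1+p_2=1$, and $p_i$ is non-decreasing in $y_i$ and continuous except at $(0,0)$. In addition,
\begin{equation}
\label{eq:concave}
p_i\text{ is concave in }y_i\in[0,\infty),\text{ and strictly concave if }y_{-i}>0 .
\end{equation}
Indeed, if $y_{-i}>0$ then $p_i$ is an increasing, strictly concave function of $y_i^\gamma$, which is itself concave and strictly increasing. If $y_{-i}=0$ then $p_i$ equals $1$ except at the endpoint $y_i=0$, where it is smaller.

\section{Equilibrium in competing networks}
\label{sec:eq}

We first prove existence and uniqueness, and then characterize equilibrium. A small example shows why uniqueness must refer to outcomes rather than strategies.

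\begin{example}
Two nodes with full spillovers
\end{example}

Let $m=2$ and $\gamma=1$, and let all values, costs and spillovers equal $1$. If $E_i$ is the total effort of player $i$, then $\Pi_i=2E_i/(E_1+E_2)-E_i$. So every profile with $E_1=E_2=1/2$ is an equilibrium. \hfill$\Box$

\subsection{Existence and uniqueness}

\begin{theorem}
\label{th:main}
For every $\gamma\in(0,1]$ and every pair of networks, an equilibrium exists. All equilibria have the same winning probabilities, and they give each player the same total effort and the same payoff.
\end{theorem}

Let $\dd$ and $\e$ be profiles with effective efforts $\bm{x}$ and $\bm{y}$, respectively, and let $C(\e)=\sum_{i,k}c_ie_i^k$ denote total cost. The \emph{total gain} from deviating from $\e$ to $\dd$ is
\begin{align}
G(\dd,\e)&=\big[\Pi_1(\dd_1,\e_2)-\Pi_1(\e)\big]+\big[\Pi_2(\e_1,\dd_2)-\Pi_2(\e)\big]\notag\\
&=\sum_{k\in B}v^k\big[p_1(x_1^k,y_2^k)+p_2(y_1^k,x_2^k)-1\big]-C(\dd)+C(\e).\label{eq:G}
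\end{align}
Since $\dd$ may differ from $\e$ in the strategy of one player only, $\e$ is an equilibrium if and only if $G(\dd,\e)\leq 0$ for all $\dd$. From $p_1+p_2=1$ we get
\begin{equation}
\label{eq:anti}
G(\dd,\e)=-G(\e,\dd).
\end{equation}
By~\eqref{eq:concave}, every term of~\eqref{eq:G} is concave in $\dd$. So $G$ is concave in its first argument and, by~\eqref{eq:anti}, convex in its second.

We need the classical fact that a finite symmetric zero-sum game has value zero.

\begin{lemma}
\label{lem:matrix}
If $M$ is a real square matrix with $M^T=-M$, then $M\bm{\lambda}\leq\bm{0}$ for some probability vector $\bm{\lambda}$.
\end{lemma}

\begin{proof}
Let $\bm{\lambda}$ minimize the differentiable function $\|(M\bm{\lambda})_+\|^2$ over probability vectors, where $(\cdot)_+$ is the entry-wise positive part, and put $\bm{u}=(M\bm{\lambda})_+$. If $\bm{u}\neq\bm{0}$, then $\bm{\nu}=\bm{u}/(\bm{1}^T\bm{u})$ is a probability vector with $\bm{u}^TM\bm{\nu}=0$. The derivative in the direction $\bm{\nu}-\bm{\lambda}$ is then $2\bm{u}^TM(\bm{\nu}-\bm{\lambda})=-2\|\bm{u}\|^2<0$, a contradiction.
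\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.} Call a profile \emph{positive} if all its $2m$ entries are positive. For positive $\dd$, let $K(\dd)$ be the set of all profiles $\e$ with $G(\dd,\e)\leq 0$. This set is closed, because $x_i^k\geq d_i^k>0$ makes~\eqref{eq:G} continuous in $\e$. It is bounded, because $C(\e)\leq C(\dd)+\sum_kv^k$ on it.

Given positive profiles $\dd^{(1)},\ldots,\dd^{(r)}$, the matrix $M_{ab}=G(\dd^{(a)},\dd^{(b)})$ is skew-symmetric by~\eqref{eq:anti}. Take $\bm{\lambda}$ from Lemma~\ref{lem:matrix}. By convexity,
\begin{equation*}
G\Big(\dd^{(a)},\sum_b\lambda_b\dd^{(b)}\Big)\leq\sum_bM_{ab}\lambda_b\leq 0\qquad\text{for every }a .
\end{equation*}
Thus any finitely many of the compact sets $K(\dd)$ have a common point, and so some profile $\e^*$ lies in all of them. Now let $\dd$ be any profile and let $\dd'$ be positive. For $t\in(0,1)$ the profile $(1-t)\dd+t\dd'$ is positive, so concavity gives $(1-t)G(\dd,\e^*)+tG(\dd',\e^*)\leq 0$. Letting $t\to0$, we get $G(\dd,\e^*)\leq0$. Hence $\e^*$ is an equilibrium.

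\medskip\noindent
\emph{Winning probabilities.} Every equilibrium satisfies
\begin{equation}
\label{eq:alive}
y_1^k+y_2^k>0\qquad\text{for all }k\in B .
\end{equation}
Otherwise a player could gain at least $v^k/2$ in prizes by adding an arbitrarily small effort at $k$.

Let $\e'$ and $\e''$ be equilibria and let $\bar{\e}$ be their midpoint, with effective efforts $\bm{y}'$, $\bm{y}''$ and $\bar{\bm{y}}$. By~\eqref{eq:anti},
\begin{equation*}
G(\e',\bar{\e})\geq0,\qquad G(\e'',\bar{\e})\geq0,\qquad G(\bar{\e},\bar{\e})=0 .
\end{equation*}
So Jensen's inequality $\frac12G(\e',\bar{\e})+\frac12G(\e'',\bar{\e})\leq G(\bar{\e},\bar{\e})$ is an equality, and it must be an equality for each of the concave terms in~\eqref{eq:G}. Fix a battlefield $k$. If $\bar y_1^k$ and $\bar y_2^k$ are both positive, strict concavity in~\eqref{eq:concave} shows that $\bm{y}'$ and $\bm{y}''$ agree at $k$ for both players. If $\bar y_i^k=0$ for some $i$, then player $i$ has zero effective effort at $k$ in both equilibria and, by~\eqref{eq:alive}, loses $k$ for sure in both. In either case the winning probabilities agree.

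\medskip\noindent
\emph{Total efforts and payoffs.} Let $\e$ be an equilibrium. By~\eqref{eq:alive}, a player $i$ who multiplies $\e_i$ by $t>0$ earns
\begin{equation*}
\sum_{k\in B}v^k\frac{t^\gamma p_i^k}{t^\gamma p_i^k+p_{-i}^k}-tc_i\sum_{k\in B}e_i^k .
\end{equation*}
The derivative must vanish at $t=1$. Therefore
\begin{equation}
\label{eq:totals}
\sum_{k\in B}e_i^k=\frac{\gamma}{c_i}\sum_{k\in B}p_1^kp_2^kv^k
\qquad\text{and}\qquad
\Pi_i(\e)=\sum_{k\in B}p_i^k\big(1-\gamma p_{-i}^k\big)v^k ,
\end{equation}
and both quantities are determined by the winning probabilities.
\end{proof}

The proof also gives the refinements that DGZ note after their theorem.\footnote{\label{fn:tie}It also shows that the set of equilibria is the same under every tie-breaking rule with $p_1(0,0)+p_2(0,0)\leq1$. Under such a rule some player has $p_i(0,0)\leq 1/2$, so~\eqref{eq:alive} holds in equilibrium. Property~\eqref{eq:concave} still holds, so only deviations with all entries positive need to be checked. Neither the payoffs at a profile satisfying~\eqref{eq:alive} nor the payoffs from such deviations involve the rule.} Its second step shows that each player abandons the same battlefields in all equilibria, and that effective efforts are unique on the battlefields that neither player abandons. If $\gamma<1$, no battlefield is abandoned: when $y_i^k=0<y_{-i}^k$, a small effort $\varepsilon$ at $k$ brings a gain of order $\varepsilon^\gamma$ at the cost $c_i\varepsilon$. In this case all effective efforts are unique, and so is the equilibrium itself if both matrices $\I+\bm{\rho}_i$ are non-singular.

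\subsection{Characterization}

Let $D=(0,\infty)^2$ if $\gamma<1$, and $D=\mathbb{R}^2_{\geq0}\setminus\{(0,0)\}$ if $\gamma=1$. We have just seen that in equilibrium $(y_1^k,y_2^k)\in D$ for all $k$. Call a pair of vectors $\bm{\mu}_1,\bm{\mu}_2\in\mathbb{R}^B_{\geq0}$ \emph{admissible} if $(\mu_1^k,\mu_2^k)\in D$ for all $k$. For such a pair define
\begin{equation}
\label{eq:qw}
q_i^k=\frac{(c_{-i}\mu_{-i}^k)^\gamma}{(c_1\mu_1^k)^\gamma+(c_2\mu_2^k)^\gamma},
\qquad
w_i^k=\frac{\gamma\,q_1^kq_2^kv^k}{c_i\mu_i^k}.
\end{equation}
When $\gamma=1$ and $\mu_i^k=0$ we cancel $\mu_i^k$ against the same factor in $q_{-i}^k$, as DGZ do. Admissibility is just the condition for these expressions to be defined and finite.

We state the interior case first, where the $\bm{\mu}_i$ are Katz--Bonacich centralities, and then the general case. Sets in superscripts select entries of vectors and blocks of matrices, and $-P=B\setminus P$.

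\begin{theorem}
\label{th:interior}
Suppose that both matrices $\I+\bm{\rho}_i$ are non-singular and that $\e$ is an equilibrium in which all efforts are positive. Then the vectors $\bm{\mu}_i=(\I+\bm{\rho}_i)^{-1}\bm{1}$ have positive entries, $p_i^k=q_i^k$ for all $i$ and $k$, and $\e_i=(\I+\bm{\rho}_i^T)^{-1}\bm{w}_i$.
\end{theorem}

\begin{theorem}
\label{th:general}
For any pair of networks, a profile $\e$ is an equilibrium if and only if there are sets $P_1,P_2\subseteq B$ and an admissible pair $\bm{\mu}_1,\bm{\mu}_2$ such that, for both players $i$,
\begin{gather}
(\I+\bm{\rho}_i^T)\e_i=\bm{w}_i,\label{eq:efforts}\\
\e_i^{-P_i}=\bm{0}\quad\text{and}\quad(\I+\bm{\rho}_i)\bm{\mu}_i\leq\bm{1},\text{ with equality in the rows in }P_i.\label{eq:foc}
\end{gather}
In that case $p_i^k=q_i^k$ for all $i$ and $k$, and \eqref{eq:alive} and~\eqref{eq:totals} hold. If $\I+\bm{\rho}_i^{P_i,P_i}$ is non-singular then, given~\eqref{eq:foc}, condition~\eqref{eq:efforts} is equivalent to
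\begin{equation}
\label{eq:blocks}
\e_i^{P_i}=\Big(\I+\big(\bm{\rho}_i^{P_i,P_i}\big)^T\Big)^{-1}\bm{w}_i^{P_i}
\qquad\text{and}\qquad
\big(\bm{\rho}_i^{P_i,-P_i}\big)^T\e_i^{P_i}=\bm{w}_i^{-P_i}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:interior} and~\ref{th:general}]
On $D$ the function $p_i$ is differentiable, and $\partial p_i/\partial y_i=h(y)\,y_{-i}$, where
\begin{equation*}
h(y)=\frac{\gamma\,(y_1y_2)^{\gamma-1}}{(y_1^\gamma+y_2^\gamma)^2}
\end{equation*}
and the numerator is $1$ if $\gamma=1$. The marginal returns at battlefield $k$ are thus given by the map
\begin{equation*}
\Phi^k:D\to D,\qquad \Phi^k(y_1,y_2)=v^kh(y)\,(y_2,y_1).
\end{equation*}
This map is its own inverse. Indeed, $h$ is positive, symmetric and homogeneous of degree $-2$, so $v^kh(\Phi^k(y))=1/(v^kh(y))$, and hence $\Phi^k(\Phi^k(y))=y$.

Definition~\eqref{eq:qw} says that $(w_1^k,w_2^k)=\Phi^k(c_1\mu_1^k,c_2\mu_2^k)$. Consequently, $\bm{\mu}_1,\bm{\mu}_2$ is an admissible pair satisfying~\eqref{eq:efforts} if and only if
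\begin{equation}
\label{eq:marginal}
(y_1^k,y_2^k)\in D\quad\text{and}\quad(c_1\mu_1^k,c_2\mu_2^k)=\Phi^k(y_1^k,y_2^k)\qquad\text{for all }k\in B.
\end{equation}
In particular, every equilibrium has such a pair. Under~\eqref{eq:marginal}, the gradient of $\Pi_i$ in $\e_i$ is $c_i[(\I+\bm{\rho}_i)\bm{\mu}_i-\bm{1}]$. So~\eqref{eq:foc} holds for some $P_i$ exactly when $\e_i$ satisfies the first-order condition for a best response, which by concavity is both necessary and sufficient. This proves the equivalence.

By~\eqref{eq:marginal}, $(y_1^k,y_2^k)$ is a positive multiple of $(c_2\mu_2^k,c_1\mu_1^k)$, so $p_i^k=q_i^k$. Statements~\eqref{eq:alive} and~\eqref{eq:totals} were proved above, and~\eqref{eq:blocks} is~\eqref{eq:efforts} split into the rows in $P_i$ and the rows outside it. Finally, if all efforts are positive, then $P_1=P_2=B$ by~\eqref{eq:foc} and all $\mu_i^k$ are positive by~\eqref{eq:marginal}. This gives Theorem~\ref{th:interior}.
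\end{proof}

The conditions printed in Theorem~3 of DGZ are~\eqref{eq:qw}, \eqref{eq:blocks} and the equalities in~\eqref{eq:foc}. The inequalities in the rows outside $P_i$ appear in their proof but not in their statement. The next example shows that the ``if'' direction needs them.

\begin{example}
Two nodes with partial spillovers
\end{example}

Let $m=2$ and $\gamma=1$, let all values and costs equal $1$, and let all spillovers equal $1/2$. Every square submatrix of $\I+\bm{\rho}_i$ is then non-singular. For both players take $P_i=\{1\}$, $\e_i=(1/2,0)$ and $\bm{\mu}_i=(1/2,1)$. Then $\bm{y}_i=\bm{w}_i=(1/2,1/4)$ and $(\I+\bm{\rho}_i)\bm{\mu}_i=(1,5/4)$, so all the equalities hold. But a player who switches to $(1/4,1/4)$ pays the same cost and raises expected prizes from $1$ to $3/7+3/5=36/35$. \hfill$\Box$

\section{Concluding Remarks}
\label{sec:conclusion}

We derived existence of equilibrium and uniqueness of equilibrium outcomes from the antisymmetry and concavity of the total gain from deviating. The networks entered this argument only through the fact that effective efforts are linear and non-decreasing in efforts, and at least as large as them. Their structure matters only in the characterization.

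DGZ expect their analysis to extend to more than two players. The total gain is then no longer antisymmetric, but it is still concave in the first argument, convex in the second, and zero when the two coincide. The Appendix shows that the proof of Theorem~\ref{th:main} can be run on these properties.

\appendix
\section{Appendix}

\subsection{More than two players}

Suppose there are $n\geq2$ players, each with a cost $c_i$ and a network $\bm{\rho}_i$. Let $p_i(y)=y_i^\gamma/\sum_jy_j^\gamma$, with $p_i(0)=1/n$.

\begin{proposition}
Theorem~\ref{th:main} holds for every number of players $n\geq2$.
\end{proposition}

\begin{proof}
The total gain is now
\begin{equation*}
G(\dd,\e)=\sum_{k\in B}v^k\Big[\sum_ip_i(x_i^k,y_{-i}^k)-1\Big]-C(\dd)+C(\e).
\end{equation*}
As before, $G(\e,\e)=0$ and $G$ is concave in $\dd$. The term $p_i(x_i^k,y_{-i}^k)$ is a non-increasing convex function of $s_i^k=\sum_{j\neq i}(y_j^k)^\gamma$, and it is strictly convex in $s_i^k$ if $x_i^k>0$. Since $s_i^k$ is concave in $\e$, every term of $G$ is convex in $\e$.\footnote{This is the social concavity property of \citet*{EMN}.}

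In the existence proof, only the finite intersection step changes: we apply the argument of Lemma~\ref{lem:matrix} to $G$ itself. Given positive profiles $\dd^{(1)},\ldots,\dd^{(r)}$, let $\e$ minimize the continuous function $f(\e)=\sum_aG(\dd^{(a)},\e)_+^2$ over their convex hull, and put $u_a=G(\dd^{(a)},\e)_+$. Suppose that $\bm{u}\neq\bm{0}$. Let $\dd=\sum_au_a\dd^{(a)}/\sum_au_a$ and $g_a=G(\dd^{(a)},\dd)$. Concavity and $G(\dd,\dd)=0$ give $\bm{u}^T\bm{g}\leq0$. By convexity, for small $t>0$,
\begin{equation*}
f\big((1-t)\e+t\dd\big)\leq\|(1-t)\bm{u}+t\bm{g}\|^2\leq(1-t)^2\|\bm{u}\|^2+t^2\|\bm{g}\|^2<\|\bm{u}\|^2=f(\e),
\end{equation*}
a contradiction. So $\e$ lies in every set $K(\dd^{(a)})$.

For uniqueness, note as before that in equilibrium every battlefield receives some effective effort. Let $\bar{\e}$ be the midpoint of two equilibria. The convex function $G(\bar{\e},\cdot)$ is at most zero at both equilibria and equals zero at $\bar{\e}$, so Jensen's inequality is an equality term by term. Fix $k$ and let $S=\{i:\bar y_i^k>0\}$. Players outside $S$ have zero effective effort at $k$ in both equilibria. For $i\in S$, strict convexity shows that $s_i^k$ is the same in both. If $|S|=1$, the same player wins $k$ for sure in both. If $|S|\geq2$, the effective efforts at $k$ agree, because in either equilibrium
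\begin{equation*}
(y_i^k)^\gamma=\frac{1}{|S|-1}\sum_{j\in S}s_j^k-s_i^k\qquad\text{for all }i\in S .
\end{equation*}
So the winning probabilities are unique. Rescaling $\e_i$ gives $c_i\sum_ke_i^k=\gamma\sum_kp_i^k(1-p_i^k)v^k$, and hence total efforts and payoffs are unique too.
\end{proof}

\end{document}
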